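\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\VB}{\mathsf{VB}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ann}{Ann}

\title{Duals of $\VB$ $n$-groupoids and cotangents of Lie $n$-groupoids:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

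\begin{abstract}
Ronchi proved that every $\VB$ 2-groupoid has a 2-dual which is again a $\VB$
2-groupoid, by writing down a model and verifying its axioms one at a time. We
give a short proof which needs no model and works with any $n$ in place of 2.
The fibers of the $n$-dual are spaces of $n$-cocycles on a simplex. Their
constant rank, the existence of horn fillers and the uniqueness of these
fillers all follow from the acyclicity of a relative cochain complex.

Ronchi's model is then recovered by counting dimensions. We also show that the
dual pairing is nondegenerate in homology, and that the $n$-cotangent of a Lie
$n$-groupoid is $n$-shifted symplectic.

\medskip\noindent\textbf{Keywords}: duality, higher vector bundles, Lie
$n$-groupoids, Kan conditions, shifted symplectic structures.
\end{abstract}

\section*{Preface}

To give a bundle map $F\to E^*$ over a manifold $M$ is to give a pairing
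$E\otimes F\to\R\times M$, and this characterizes the dual of the vector bundle
$E$. Over a Lie groupoid, the role of $E^*$ is played by the dual
$\VB$-groupoid of Pradines \cite{Pra88}, whose best known instance is the
cotangent groupoid of \cite{CDW87}. In \cite{Ron25}, Ronchi put both
constructions in one frame. He defined the \emph{$n$-dual} $\V^{n*}$ of a higher
vector bundle $\V$ over a Lie $n$-groupoid $\G$ by asking for a natural bijection
\begin{equation}\label{eq:univ}
 \VB_\G(\V\otimes\W,\,B^n\R\times\G)\;\cong\;\VB_\G(\W,\V^{n*}).
\end{equation}
Over a point, $\V^{n*}$ is a mapping space, studied by Ronchi and Zhu
\cite{RZ24}. Over a general base, its fibers are the solution spaces of certain
linear equations \cite[\S3.2]{Ron25}. The difficulty is to show that these
spaces form vector bundles and satisfy the Kan conditions.

The central result of \cite{Ron25}, Theorem 3 of its preface, settles this when
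$\V$ is a $\VB$ 2-groupoid and $n=2$. The proof \cite[\S3.3]{Ron25} gives
formulas for three vector bundles, their structure maps and four ternary
multiplications. It then checks that these are well defined, satisfy the
axioms of a 2-groupoid and solve the equations. This takes a long series of
computations with 4-simplices, and the case $n>2$ is left open. We know of no
other proof.\footnote{A sequel by Cueca and Ronchi is announced in \cite{RZ24}.
We have not seen it.} Here we prove the following without solving any of the
equations.

\begin{introthm}\label{thm:A}
Let $n\ge0$ and let $\V\to\G$ be a $\VB$ $n$-groupoid. Then $\V^{n*}$ exists and
is a $\VB$ $n$-groupoid over $\G$.
\end{introthm}

The equations say that an element of $\V^{n*}$ over $g\in\G_m$ is an
$n$-cocycle on $\Delta^m$ with coefficients in the fibers of $\V$ along $g$. We
show that the cohomology with these coefficients is the same for a simplex, for
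a horn and for a vertex. Comparing the simplex with a vertex gives constant
rank. Comparing it with a horn gives the Kan conditions.

The proof consists of Lemma \ref{lem:fill} and Sections \ref{sec:cone} and
\ref{sec:exist}. Beyond elementary facts on vector bundles, it relies only on
the classical Dold--Kan decomposition of a simplicial vector space. The
remaining sections draw consequences. In Section \ref{sec:model} we recover the
explicit 2-dual of \cite{Ron25}, and in Section \ref{sec:cot} we obtain the
following, which for $n=2$ is again due to Ronchi.

\begin{introthm}\label{thm:B}
The dual pairing of a $\VB$ $n$-groupoid is homologically nondegenerate. For any
Lie $n$-groupoid $\G$, the $n$-cotangent $T^{n*}\G=(T\G)^{n*}$ has a canonical
$n$-shifted symplectic form.
\end{introthm}

The first assertion was proved for all $n$ in \cite{Ron25} under the assumption
that the dual exists. The second is a smooth counterpart of Calaque's theorem on
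shifted cotangent stacks \cite{Cal19}. We do not revisit the results of
\cite{Ron25} on Morita equivalences.

Several ingredients are borrowed, although we reprove them. The simplicial
fiber, the equations for the dual and the formulas for \eqref{eq:univ} are from
\cite[\S3.2]{Ron25}, and the five lemma argument for the symplectic form is from
\cite[\S4.1]{Ron25}. Lemma \ref{lem:fill} combines the fiberwise Kan property of
del Hoyo and Trentinaglia \cite{dHT21} with the standard filling of generalized
horns \cite[\S2.2]{Joy08}. Lemma \ref{lem:cone} is a linear version of the
familiar fact that a fibration over a contractible base has the homology of its
fiber, and is proved by a filtration in the spirit of \cite{Ser51}. Our
contribution is the direct proof of that lemma and the observation that it
implies the whole existence theorem.

\subsection*{Notation and conventions}

Manifolds are finite-dimensional and vector bundles have constant finite
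rank.\footnote{If ranks may vary between connected components, Theorem
\ref{thm:main} and its proof hold with ``locally constant'' in place of
``constant''.} All face and degeneracy maps are written $d_i$ and $s_i$. An
$l$-simplex $u$ of $\Delta^m$ is a nondecreasing word of $l+1$ letters from
$[m]=\{0,\dots,m\}$, and $E_m$ is the word $01\dots m$. If $x$ is an $m$-simplex
of a simplicial set, $x(u)$ is the image of $u$ under the simplicial map sending
$E_m$ to $x$. The horn $\Lambda^m_k$, for $m\ge1$, consists of the words which
omit some letter other than $k$. We write $\{k\}$ for the simplicial subset of
words in the single letter $k$.

\section{Background Notions}

In this section we fix the definitions and state the classical facts to be
used. We then put the Kan conditions of a higher vector bundle in the linear
form that we need.

\subsection{Simplicial vector spaces}

Let $X$ be a simplicial vector space, with differential
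$\partial=\sum_i(-1)^id_i$ and homology $H(X)$. Let
$N_jX=\bigcap_{i<j}\ker d_i$, and let $D_jX$ be the span of the degenerate
$j$-simplices. We use two parts of the Dold--Kan theorem
\cite[\S\S8.3--8.4]{Wei94}.
\begin{itemize}
\item[(N1)] There is a natural splitting of complexes $X=NX\oplus DX$, and $DX$
is acyclic. So $N$ is an exact functor, and $NX\cong X/DX$ has homology $H(X)$.
\item[(N2)] $\dim X_l=\sum_{j\le l}\binom lj\dim N_jX$. So, for levelwise
finite-dimensional $X$, the numbers $\dim N_jX$ are determined by the numbers
$\dim X_l$.
\end{itemize}
The dual of $X/DX$ is the complex of \textbf{normalized cochains} of $X$. Its
differential is denoted by $\delta$.

\subsection{Higher vector bundles}

A simplicial manifold $\G$ is a \textbf{Lie $n$-groupoid}, $0\le n\le\infty$, if
each horn space $\hom(\Lambda^m_k,\G)$ is a manifold and the horn projection
$\G_m\to\hom(\Lambda^m_k,\G)$ is a surjective submersion, and a diffeomorphism
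for $m>n$ \cite{Hen08,Zhu09}. Here the smooth structure on $\hom(K,\G)$ is
required to be the one in which a family of maps $g\colon K\to\G$ is smooth
exactly when all the $g(u)$ vary smoothly.

A simplicial vector bundle $\V\to\G$ is a \textbf{$\VB$ $n$-groupoid} if $\V$
and $\G$ are Lie $n$-groupoids, and a \textbf{higher vector bundle} if they are
Lie $\infty$-groupoids. An example is the tangent bundle $T\G$ of a Lie
$n$-groupoid. We write $\VB_\G(\V,\W)$ for the simplicial bundle maps over the
identity of $\G$. For $p\in\G_0$, the fibers of $\V$ over the iterated
degeneracies of $p$ form a simplicial vector space $1^*\V|_p$. We abbreviate its
normalized complex and homology to $N(\V)|_p$ and $H(\V)|_p$. If $\V$ is a $\VB$
$n$-groupoid, then $N_j(\V)|_p=0$ for $j>n$, because an element of this space
has the same $(j,j)$-horn as the zero vector.

\begin{lemma}\label{lem:fill}
Let $\V\to\G$ be a higher vector bundle, $g\in\G_l$ with $l\ge1$, and $I$ a
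proper subset of $[l]$. Let $v_i\in\V_{l-1}|_{d_ig}$, $i\in I$, satisfy
$d_iv_j=d_{j-1}v_i$ for $i<j$. Then there is $v\in\V_l|_g$ with $d_iv=v_i$ for
all $i\in I$.
\end{lemma}

\begin{proof}
Suppose first that $|I|=l$. Then $t\mapsto(tv_i)_{i\in I}$ is a smooth curve of
horns in $\V$, starting at the horn of the zero vector $0_g$. As the horn
projection is a submersion, it lifts for small $t$ to a curve $\gamma$ in $\V_l$
with $\gamma(0)=0_g$. Bundle maps respect the canonical splitting
$T_{0_g}\V_l=T_g\G_l\oplus\V_l|_g$. Since $d_i\gamma(t)=tv_i$, the fiber
component $v$ of $\gamma'(0)$ satisfies $d_iv=v_i$.

In general we use induction on $l$. For empty $I$ take $v=0$, which completes
the case $l=1$. If $0<|I|<l$, choose $j\notin I$. The $v_i$ define a map to $\V$
from the union of the faces of $\Delta^l$ indexed by $I$. Restricted to the
$j$-th face, this map prescribes $|I|$ of the $l$ faces of a vector
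$v_j\in\V_{l-1}|_{d_jg}$. Such a vector exists by induction. Add it to the
family and repeat until $|I|=l$.
\end{proof}

\subsection{Pairings}

The $l$-simplices of the Eilenberg--Mac Lane space $B^n\R$ are the normalized
real $n$-cocycles on $\Delta^l$ \cite[\S23]{May67}. An \textbf{$n$-shifted
simplicial pairing} is an element of $\VB_\G(\V\otimes\W,B^n\R\times\G)$, the
tensor product being levelwise. Such a map has the form
$v\otimes w\mapsto\big(u\mapsto\alpha(v(u),w(u))\big)$, where $\alpha$ is its
$n$-th level. It is therefore the same as a smooth pairing
$\alpha\colon\V_n\otimes\W_n\to\R$ which is \textbf{normalized} and
\textbf{multiplicative}:
\begin{equation}\label{eq:pairing}
 \alpha(s_iv,s_iw)=0\quad(0\le i<n),\qquad
 \sum_{i=0}^{n+1}(-1)^i\alpha(d_iv,d_iw)=0 .
\end{equation}
An \textbf{$n$-dual} of $\V$ is a higher vector bundle $\V^{n*}\to\G$ with
bijections \eqref{eq:univ}, natural in the higher vector bundle $\W$.

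\section{Duals of $\VB$ $n$-groupoids}

We begin by attaching a cochain complex to each simplicial diagram in the base,
and by comparing the complexes of a simplex, a horn and a vertex. Theorem
\ref{thm:A} follows at once. At the end of the section we specialize to $n=2$.

\subsection{Cochains on simplices and horns}\label{sec:cone}

Let $\V\to\G$ be a higher vector bundle, $K$ a levelwise finite simplicial set,
and $g\colon K\to\G$ a simplicial map.

\begin{definition}
The \textbf{simplicial fiber} of $\V$ along $g$ is the simplicial vector space
\[
 S(K)_l=\bigoplus_{u\in K_l}\V_l|_{g(u)} ,
\]
in which $d_i$ and $s_i$ send the summand of $u$ to those of $d_iu$ and $s_iu$
by the structure maps of $\V$. We write $A(K)$ for its normalized cochains, and
$Z^n(K)$ or $Z^n(K;g)$ for the cocycles in $A^n(K)$. For $L\subseteq K$, the
restriction $A(K)\to A(L)$ is surjective by (N1), and $A(K,L)$ is its kernel.
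\end{definition}

Explicitly, an element of $Z^n(K;g)$ is a family of covectors
$\phi^u\in\V_n^*|_{g(u)}$, $u\in K_n$, such that
\begin{align}
 \phi^{s_it}(s_iv)&=0 &&\text{for }t\in K_{n-1},\ v\in\V_{n-1}|_{g(t)},\ 0\le i<n,
 \label{eq:norm}\\
 \sum_{i=0}^{n+1}(-1)^i\phi^{d_ir}(d_iv)&=0 &&\text{for }r\in K_{n+1},\ v\in\V_{n+1}|_{g(r)}.
 \label{eq:mult}
\end{align}

\begin{lemma}\label{lem:cone}
Let $L\subseteq K$ be two of the simplicial sets
$\{k\}\subseteq\Lambda^m_k\subseteq\Delta^m$. For any $g\colon K\to\G$, the
complex $A(K,L)$ is acyclic.
\end{lemma}

\begin{proof}
By (N1) and duality, we must show that $S(L)\to S(K)$ is a quasi-isomorphism.
By the two-out-of-three property we may assume that $L=\{k\}$. The only feature
of $K$ that we use is that inserting the letter $k$ in a word of $K$ gives a word
of $K$.

Let $F_e\subseteq S(K)$ be the sum of the summands whose word has at most $e$
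letters different from $k$. These subcomplexes exhaust $S(K)$, and
$F_0=S(\{k\})$. So it suffices to show that $F_e/F_{e-1}$ is acyclic for
$e\ge1$.

In this quotient only the faces which delete a letter $k$ survive. Hence it is a
direct sum of complexes, one for each word $w\in K$ of $e$ letters, none of them
$k$. Fix $w$, and let $a$ be the number of its letters smaller than $k$. For
$j\ge-1$ let $w_j$ be the word obtained by inserting $j+1$ copies of $k$ in $w$.
These occupy the positions $a,\dots,a+j$. The complex of $w$ is
\[
 \cdots\to X_1\to X_0\to X_{-1}\to0,\qquad X_j=\V_{e+j}|_{g(w_j)},
\]
with differential $(-1)^a\sum_{i=0}^j(-1)^id_{a+i}$ on $X_j$. Up to the sign
$(-1)^a$, this is the complex of an augmented simplicial vector space, with
faces $d_{a+i}$ and degeneracies $s_{a+i}$.

By (N1), every homology class is thus represented by some $x\in X_j$ with
$d_ax=\dots=d_{a+j}x=0$, a condition which is empty for $j=-1$. It follows that
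the prescription
\[
 d_ay=\dots=d_{a+j}y=0,\qquad d_{a+j+1}y=x
\]
for a vector $y\in X_{j+1}$ satisfies the compatibility in Lemma \ref{lem:fill}.
It involves $j+2$ of the $e+j+2$ faces of $y$, and $e\ge1$. So $y$ exists, and
its boundary is $\pm x$.
\end{proof}

\begin{corollary}\label{cor:ext}
In the situation of Lemma \ref{lem:cone}, the restriction $Z^n(K)\to Z^n(L)$ is
surjective with kernel $\delta A^{n-1}(K,L)$, and
\begin{equation}\label{eq:dim}
 \dim Z^n(K)=\dim Z^n(L)+\sum_{j=0}^{n-1}(-1)^{n-1-j}\big(\dim A^j(K)-\dim A^j(L)\big).
\end{equation}
\end{corollary}

\begin{proof}
Extend $\phi\in Z^n(L)$ to a cochain $\psi\in A^n(K)$. Then $\delta\psi$ is a
cocycle in $A(K,L)$, so $\delta\psi=\delta\chi$ with $\chi\in A^n(K,L)$, and
$\psi-\chi$ is a cocycle extending $\phi$. The kernel of the restriction is the
space $Z^n(K,L)$ of $n$-cocycles in $A(K,L)$. The remaining claims follow from
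the exactness of
\[
 0\to A^0(K,L)\to\dots\to A^{n-1}(K,L)\to Z^n(K,L)\to0.\qedhere
\]
\end{proof}

\subsection{Existence of the $n$-dual}\label{sec:exist}

We prove a slightly stronger form of Theorem \ref{thm:A}. Its hypothesis holds
for any $\VB$ $n$-groupoid, since then $N_{n+1}(\V)=0$.

\begin{theorem}\label{thm:main}
Let $\V$ be a higher vector bundle over a Lie $n$-groupoid $\G$, such that
$\partial\colon N_{n+1}(\V)|_p\to N_n(\V)|_p$ has constant rank for $p\in\G_0$.
Then the spaces
\[
 \V^{n*}_m|_g:=Z^n(\Delta^m;g),\qquad g\in\G_m,
\]
form a $\VB$ $n$-groupoid over $\G$, and this is an $n$-dual of $\V$.
\end{theorem}

\begin{proof}
\emph{Vector bundles.} Let $K$ be $\Delta^m$ or $\Lambda^m_k$. The spaces
$Z^n(K;g)$ are the kernels of a smooth map of vector bundles over the manifold
$\hom(K,\G)$, namely the one given by the left sides of \eqref{eq:norm} and
\eqref{eq:mult}. Apply \eqref{eq:dim} with $L=\{k\}$. The sum there does not
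depend on $g$, by (N2), since $\dim S(K)_l=|K_l|\rk\V_l$ and
$\dim S(L)_l=\rk\V_l$. The space $Z^n(\{k\})$ is dual to the cokernel of
$\partial\colon N_{n+1}(\V)|_p\to N_n(\V)|_p$ at $p=g(k)$, so its dimension is
constant by (N2) and the hypothesis. Hence the $Z^n(K;g)$ form a vector bundle
$\mathcal Z(K)\to\hom(K,\G)$.

A map $f\colon K'\to K$ between such simplicial sets induces, functorially, the
smooth bundle map $(g,\phi)\mapsto\big(gf,(\phi^{f(u)})_{u\in K'_n}\big)$. In
particular $\V^{n*}_m=\mathcal Z(\Delta^m)$ is a simplicial vector bundle.

\emph{Kan conditions.} A simplicial map $K\to\V^{n*}$, $x\mapsto\phi_x$, over
$g$ is the same as an element $\phi\in Z^n(K;g)$, through the formulas
\[
 \phi^u=(\phi_u)^{E_n},\qquad(\phi_x)^u=\phi^{x(u)}.
\]
Indeed, the equations for $\phi$ at $t\in K_{n-1}$ and $r\in K_{n+1}$ are the
equations for $\phi_t$ at $E_{n-1}$ and for $\phi_r$ at $E_{n+1}$. Both formulas
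preserve smooth families. So the horn space of $\V^{n*}$ is the manifold
$\mathcal Z(\Lambda^m_k)$, and the horn projection is the restriction
$\mathcal Z(\Delta^m)\to\mathcal Z(\Lambda^m_k)$.

This bundle map covers the horn projection of $\G$, and it is surjective on
each fiber by Corollary \ref{cor:ext}. Hence it is a surjective submersion. If
$m>n$, every $(n-1)$-simplex of $\Delta^m$ omits at least two letters and so
lies in $\Lambda^m_k$. Then $A^{n-1}(\Delta^m,\Lambda^m_k)=0$, and the map is
also injective on each fiber. As it now covers a diffeomorphism, it is a
diffeomorphism.

\emph{Universal property.} For a simplicial pairing $\alpha$ of $\V$ with $\W$,
and for $\beta\in\VB_\G(\W,\V^{n*})$, set
\[
 \rho(\alpha)(w)^u(v)=\alpha(v,w(u)),\qquad\tau(\beta)(v,w)=\beta(w)^{E_n}(v).
\]
By \eqref{eq:pairing}, $\rho(\alpha)(w)$ satisfies \eqref{eq:norm} and
\eqref{eq:mult}. Visibly $\rho(\alpha)$ is smooth, linear and simplicial. Since
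$\beta$ is simplicial, we have
\[
 \tau(\beta)(v,w(u))=\beta(w)^u(v)
\]
for all $w\in\W_m$ and $u\in\Delta^m_n$. Taking $u=s_iE_{n-1}$ and
$u=d_iE_{n+1}$, we get \eqref{eq:pairing} for $\tau(\beta)$ from \eqref{eq:norm}
and \eqref{eq:mult}. The same identity says that $\rho\tau(\beta)=\beta$.
Finally $\tau\rho(\alpha)=\alpha$, because $w(E_n)=w$. Both maps are natural in
$\W$.
\end{proof}

\begin{remark}
The rank hypothesis is also necessary for the solution spaces of
\eqref{eq:norm} and \eqref{eq:mult} to form vector bundles, as one sees already
for $m=0$.
\end{remark}

\subsection{The 2-dual of a $\VB$ 2-groupoid}\label{sec:model}

We now derive the model of \cite[\S3.3]{Ron25}. Let $\V$ be a $\VB$ 2-groupoid
and $c_j=\rk N_j(\V)$. By (N2), the bundles $\V_0,\V_1,\V_2$ have ranks $c_0$,
$c_0+c_1$ and $c_0+2c_1+c_2$. With $L=\{k\}$, formula \eqref{eq:dim} becomes
\begin{equation}\label{eq:rank2}
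 \rk\V^{2*}_m=c_2+\frac{m(m+3)}2\,c_1+\binom m2c_0 .
\end{equation}

For $g\in\G_1$ and $i=0,1$, let
$O_i|_g=\Ann(s_i\V_1|_g)\subseteq\V_2^*|_{s_ig}$. It has dimension $c_1+c_2$.
Let $P_j=\bigcap_{i\ne j}\ker d_i\subseteq\V_2$. By Lemma \ref{lem:fill}, its
rank is $\rk\V_2-(2\rk\V_1-\rk\V_0)=c_2$. Since $d_0s_0$ and $d_2s_1$ are the
identity, $P_1$ meets $s_i\V_1$ only in zero. So the restriction
$O_i|_g\to P_1^*|_{s_ig}$ is onto, with kernel of dimension $c_1$.

We list a tetrahedron by its four faces. Filling 3-horns defines, for
$g\in\G_1$ and $t\in\G_2$, the linear maps
\[
\begin{array}{lll}
 \zeta\colon P_1|_{s_0g}\to P_1|_{s_1g},&\text{with }(0,\zeta v,v,0)&\text{a tetrahedron over }g(0011),\\[2pt]
 \nu_0\colon P_0|_t\to P_1|_{s_0d_0t},&\text{with }(-\nu_0v,0,v,0)&\text{a tetrahedron over }t(0112),\\[2pt]
 \nu_2\colon P_2|_t\to P_1|_{s_0d_2t},&\text{with }(0,v,0,-\nu_2v)&\text{a tetrahedron over }t(0012).
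\end{array}
\]
A tetrahedron with three zero faces is zero. So these maps are injective, and
hence bijective.

\begin{proposition}
We have $\V^{2*}_0|_p=\Ann(s_0\V_1+s_1\V_1)\subseteq\V_2^*|_{s_0s_0p}$.
Projection to the indicated components identifies $\V^{2*}_1|_g$ with the pairs
\[
 (\phi^{001},\phi^{011})\in O_0|_g\oplus O_1|_g,\qquad\phi^{001}|_{P_1}=\phi^{011}\zeta ,
\]
and $\V^{2*}_2|_t$ with the tuples
\[
 \big(\phi^{012},(\phi^{112},\phi^{122}),\phi^{001}\big)\in
 \V_2^*|_t\oplus\V^{2*}_1|_{d_0t}\oplus O_0|_{d_2t}
\]
such that $\phi^{012}|_{P_0}=\phi^{112}\nu_0$ and
$\phi^{012}|_{P_2}=\phi^{001}\nu_2$.
\end{proposition}

\begin{proof}
Level 0 is clear from $N_3(\V)=0$. The other conditions are necessary: they are
\eqref{eq:norm}, and \eqref{eq:mult} evaluated on the three tetrahedra above.

Face maps are surjective on fibers by Lemma \ref{lem:fill}. So a component
which occurs only once in \eqref{eq:mult} is determined by the other ones there.
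At level 1, $r=0001$ and $r=0111$ determine $\phi^{000}$ and $\phi^{111}$. At
level 2, $r=0012$, $0112$ and $0122$ determine $\phi^{002}$, $\phi^{011}$ and
$\phi^{022}$, and then the $\phi^{iii}$ are determined as at level 1. Hence both
projections are injective.

It remains to count. In the proposed level 1, $\phi^{001}$ is free and
$\phi^{011}$ is prescribed on $P_1$, giving dimension $2c_1+c_2$. In the proposed
level 2, $\phi^{012}$ is free and each of $\phi^{112},\phi^{122},\phi^{001}$ is
in turn prescribed on $P_1$, giving dimension $c_0+5c_1+c_2$. Both numbers agree
with \eqref{eq:rank2}.
\end{proof}

These are the fiber products of \cite[\S3.3]{Ron25}. The formulas given there
for the face maps are the five equations used in the proof, each solved for the
component it determines. Those for the multiplications are \eqref{eq:mult} with
$r=0123$.

\section{$n$-cotangents and shifted symplectic structures}\label{sec:cot}

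In this last section we prove Theorem \ref{thm:B}. The one further input is the
Eilenberg--Zilber theorem \cite[Thm.~2.1a]{EM54}: for simplicial vector spaces
$X$ and $Y$, the shuffle map $NY\otimes NX\to N(Y\otimes X)$,
\[
 y\otimes x\longmapsto\sum_{(\mu,\nu)}\sgn(\mu,\nu)\,s_\nu y\otimes s_\mu x,
 \qquad y\in N_iY,\ x\in N_jX,
\]
is a chain homotopy equivalence. The sum is over $(i,j)$-shuffles,
$s_\mu=s_{\mu_i}\cdots s_{\mu_1}$, and we regard $N$ as the quotient by the
degenerate simplices.

\subsection{The $n$-dual pairing}

Composing an $n$-shifted simplicial pairing $\alpha$ of $\V$ and $\W$ with the
shuffle map gives a pairing of complexes
$\lambda_\alpha\colon N_i(\V)|_p\otimes N_{n-i}(\W)|_p\to\R$. One calls $\alpha$
\textbf{homologically nondegenerate} if $\lambda_\alpha$ is perfect on homology
for all $p\in\G_0$ and all integers $i$. The \textbf{dual pairing} of $\V^{n*}$
with $\V$ is $\langle\phi,v\rangle=\phi^{E_n}(v)$. It is $\tau(\mathrm{id})$ with
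its arguments exchanged, so it is simplicial.

\begin{proposition}\label{prop:nondeg}
The dual pairing of a $\VB$ $n$-groupoid $\V$ is homologically nondegenerate.
\end{proposition}

\begin{proof}
Let $X=1^*\V|_p$ and $Y=1^*\V^{n*}|_p$. We form all cochains along the constant
maps at $p$, so that $S(K)=\R[K]\otimes X$ and $Y_i=Z^n(\Delta^i)$. For $i<0$,
both $H_i(Y)$ and $H_{n-i}(X)$ vanish. Let $i\ge0$.

The cycles in $N_iY$ are the $n$-cocycles of $A(\Delta^i,\partial\Delta^i)$.
Writing $\Lambda=\Lambda^{i+1}_{i+1}$, Corollary \ref{cor:ext} gives
$N_{i+1}Y=\delta A^{n-1}(\Delta^{i+1},\Lambda)$. The last face of $\Delta^{i+1}$
meets $\Lambda$ exactly in its boundary, so restriction to it is a surjection
$A(\Delta^{i+1},\Lambda)\to A(\Delta^i,\partial\Delta^i)$. Thus the boundaries in
$N_iY$ form the space $\delta A^{n-1}(\Delta^i,\partial\Delta^i)$, and
\[
 H_i(Y)=H^n\big(A(\Delta^i,\partial\Delta^i)\big)=H_n(Q\otimes X)^*,
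 \qquad Q=\R[\Delta^i]/\R[\partial\Delta^i].
\]
The complex $NQ$ is the line spanned by $E_i$, in degree $i$. So shuffling with
$E_i$ gives an isomorphism $H_{n-i}(X)\to H_n(Q\otimes X)$. The resulting perfect
pairing of $H_i(Y)$ with $H_{n-i}(X)$ sends $(\phi,x)$ to
\[
 \sum\sgn(\mu,\nu)\,\phi^{s_\nu E_i}(s_\mu x)
 =\sum\sgn(\mu,\nu)\,\langle s_\nu\phi,s_\mu x\rangle
 =\lambda_{\langle\cdot,\cdot\rangle}(\phi,x).\qedhere
\]
\end{proof}

\subsection{The canonical shifted symplectic form}

A closed 2-form on the $n$-simplices of a Lie $n$-groupoid is \textbf{$n$-shifted
symplectic} if, as a pairing of the tangent bundle with itself, it is
normalized, multiplicative and homologically nondegenerate. This is the
definition of \cite{CZ23}, for forms with a single component.

Let $\G$ be a Lie $n$-groupoid. By Theorem \ref{thm:A},
$q\colon T^{n*}\G\to\G$ is a $\VB$ $n$-groupoid. Let $\Theta$ be the pullback of
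the tautological 1-form along $T^{n*}\G_n\to T^*\G_n$, $\phi\mapsto\phi^{E_n}$,
so that $\Theta_\phi(\xi)=\langle\phi,Tq\,\xi\rangle$.

\begin{theorem}
The form $\omega=-d\Theta$ is $n$-shifted symplectic on $T^{n*}\G$.
\end{theorem}

\begin{proof}
Since $q$ and the dual pairing are simplicial, $s_i^*\Theta=0$ and
$\sum_i(-1)^id_i^*\Theta=0$. So the closed form $\omega$ is normalized and
multiplicative.

Fix $\epsilon\in T^{n*}\G_0$ over $p$, and let $X=1^*T\G|_p$,
$Y=1^*T^{n*}\G|_p$ and $M=1^*T(T^{n*}\G)|_\epsilon$. The structure maps of
$T^{n*}\G$ are linear on fibers. So the vertical vectors form a copy of $Y$ in
$M$, with quotient $X$ via $Tq$. As $\omega$ is pulled back from the canonical
form on $T^*\G_n$, we have $\omega(\xi,\psi)=\langle\psi,Tq\,\xi\rangle$ for
$\xi\in M_n$ and $\psi\in Y_n$. In particular $\omega$ vanishes on
$Y_n\otimes Y_n$, and $\lambda_\omega$ induces a map of exact sequences of
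complexes
\[
\begin{array}{ccccccccc}
0&\to&NY&\to&NM&\to&NX&\to&0\\
&&\downarrow&&\downarrow&&\downarrow&&\\
0&\to&(NX)^*[-n]&\to&(NM)^*[-n]&\to&(NY)^*[-n]&\to&0,
\end{array}
\]
where $(C^*[-n])_i=C_{n-i}^*$. Up to signs depending only on the degree, the
outer vertical maps are the two maps induced by
$\lambda_{\langle\cdot,\cdot\rangle}$. They are quasi-isomorphisms by
Proposition \ref{prop:nondeg}. By the five lemma, so is the middle one.
\end{proof}

\end{document}
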